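\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cc}[1]{\mathcal #1}
\newcommand{\cA}{\cc{A}}
\newcommand{\cB}{\cc{B}}
\newcommand{\cC}{\cc{C}}
\newcommand{\cF}{\cc{F}}
\newcommand{\cO}{\cc{O}}
\newcommand{\cP}{\cc{P}}
\newcommand{\cT}{\cc{T}}
\newcommand{\ccZ}{\cc{Z}}
\newcommand{\Sp}{\mathcal Sp}
\newcommand{\Ninfty}{N_\infty}
\newcommand{\EP}{\tilde{E}\cP}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defemph}[1]{\textbf{#1}}

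\begin{document}

\title{Equivariant localizations and the norms they preserve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, we determine when a localization of $G$-spectra preserves the algebras over an arbitrary cofibrant $G$-operad. The answer is a list of inclusions between categories of non-equivariant acyclics, one for each orbit in an arity of the operad. For smashing and for chromatic localizations, we show that when one of these inclusions fails for an $\Ninfty$ operad, there is a commutative ring whose localization admits no action of the operad at all. We then classify the indexing systems that arise as the exact structure preserved by a localization. Each of them is obtained by inverting one element of the Burnside ring, and all indexing systems arise if and only if $G$ is lossless.
\end{abstract}

\maketitle

\section{Norms and Localization}

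A commutative ring in genuine $G$-spectra has norm maps, and Bousfield localization can destroy them. Hill and Hopkins explained the mechanism: if the acyclics for $L$ are closed under the norms parameterized by a linear isometries operad, then $L$ preserves algebras over that operad, and similarly for commutative rings \cite[Thm 6.3]{HH}. Building on work of White \cite{White}, Guti\'errez and White proved that a monoidal localization preserves algebras over an $\Ninfty$ operad if and only if the functors $G_+\wedge_H N^T(-)$ preserve local equivalences between cofibrant objects for all admissible $T$ \cite[Cor 7.10]{GW}.

That condition ranges over all local equivalences of $G$-spectra, and it has been made explicit in special cases. Hill gave sufficient conditions for the localizations associated to thick subcategories and to spectra with trivial action \cite{Hill}; these are used, for instance, by Hilman--Juran--Stewart \cite{HJS}. When $L$ inverts a single homotopy class, the condition becomes a divisibility relation \cite{HHClosure, Bohme, MSZ}, which B\"ohme worked out completely for the idempotents of the Burnside ring.

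Our approach is to remove the equivariance from the question. A localization $L$ determines, for each subgroup $H$, a category $\cA_H$ of ordinary spectra. For $L=L_E$, this is the category of $\Phi^HE$-acyclics. Theorem~\ref{thm:Main} says that $L$ preserves $\cO$-algebras exactly when
\[
\cA_K\subset\cA_H\quad\text{for every orbit $H/K$ of an arity of $\cO$.}
\]
Here $\cO$ is any cofibrant operad in $G$-spaces, and $L$ may also be a truncation of connective spectra, such as a slice section.

The criterion lets us answer two further questions. The first is whether a localized ring might carry norms unrelated to the original ones. For smashing localizations this never allows a new operad to act (Theorem~\ref{thm:Smashing}), and for localizations built from Morava $K$-theories every failure of the criterion is witnessed by a ring with no such norms (Theorem~\ref{thm:Chromatic}). The second is which indexing systems are the exact structure preserved by some localization. Theorem~\ref{thm:Realization} classifies them. For abelian groups all of them are, while for $\Sigma_4$ some are not.

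\subsection*{Conventions}
The group $G$ is finite. We write $i_H^\ast$ for restriction, $i_\ast$ for the functor giving a spectrum the trivial action, and $\cP$ for the family of proper subgroups of the group at hand. Functors are derived, except where we construct maps of operads or of rings.

We use the following standard facts \cite{LMS, HHR}. The geometric fixed point functors $\Phi^H$ are symmetric monoidal, preserve homotopy colimits, and jointly detect equivalences. We have $\Phi^Hi_\ast W\simeq W$, and $\EP\wedge Z\simeq\EP\wedge i_\ast\Phi^HZ$ for an $H$-spectrum $Z$. For a finite $H$-set $T=\coprod_i H/K_i$, the indexed smash power is $N^TX=\bigwedge_i N_{K_i}^Hi_{K_i}^\ast X$, and by \cite[Prop B.209]{HHR} there are natural equivalences
\begin{equation}\label{eq:Diagonal}
\Phi^HN_K^HZ\simeq\Phi^KZ,\qquad \Phi^HN^TX\simeq\bigwedge_i\Phi^{K_i}X.
\end{equation}
Restriction, induction, smash products, norms and geometric fixed points all preserve connective spectra.

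For point-set work we use orthogonal $G$-spectra, with the stable model structure whose generating cofibrations are
\[
G_+\wedge_H S^{-V}\wedge(S^{n-1}_+\to D^n_+)
\]
for all $H\subset G$ and all $H$-representations $V$ \cite[\S1.2]{DHLPS}. It is monoidal and topological, $S^0$ is cofibrant, and restriction preserves cofibrations, fibrations and weak equivalences. Norms, and hence the functors $N^T$, preserve cofibrant objects and the cofibrations and weak equivalences between them. This is proved in \cite[App.~B]{HHR} for the positive variant. The argument for cofibrations does not need positivity, and the statement about weak equivalences reduces to the positive case by smashing with $S^{-1}\wedge S^1\to S^0$. A commutative ring is a commutative monoid in orthogonal $G$-spectra.

\section{Acyclics and geometric fixed points}

We treat two situations at once. In the \defemph{stable case}, $\cC^H$ denotes the category of all $H$-spectra. In the \defemph{connective case}, it denotes the category of connective ones. We write $\cC=\cC^G$.

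\begin{definition}\label{def:Localization}
An \defemph{ideal} of $\cC^H$ is a full subcategory closed under homotopy colimits, extensions, and smashing with objects of $\cC^H$. A \defemph{localization} $L$ is given by an ideal $\ccZ\subset\cC$ of \defemph{acyclics} such that every $X\in\cC$ lies in a cofiber sequence
\[
CX\to X\xrightarrow{\eta}LX
\]
with $CX\in\ccZ$ and with $[Z,LX]^G=0$ for all $Z\in\ccZ$.
\end{definition}

Ideals are closed under retracts. Every ideal generated by a set gives a localization \cite[Prop 1.4.4.11]{HA}, and in the stable case so do the acyclics of any $G$-spectrum $E$. We will see in Proposition~\ref{prop:Automatic} that for $\Ninfty$ operads nothing is lost by asking that the acyclics form an ideal.

\begin{definition}
For a localization $L$ and a subgroup $H$, let
\[
\ccZ^H=\{Z\in\Sp^H\mid G_+\wedge_HZ\in\ccZ\},\qquad
\cA_H=\{W\in\Sp\mid \EP\wedge i_\ast W\in\ccZ^H\}.
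\]
\end{definition}

\begin{lemma}\label{lem:Ideals}
Each $\ccZ^H$ is an ideal of $\cC^H$, and these ideals are preserved by restriction, induction and conjugation. If $Z\in\ccZ^H$ and $X\in\cC$, then the space of maps $Z\to i_H^\ast LX$ is contractible. Each $\cA_H$ is an ideal of $\cC^{\{e\}}$ depending only on the conjugacy class of $H$.
\end{lemma}
\begin{proof}
Closure under colimits, extensions and induction is clear, and the claim about maps follows by adjunction. Since $G_+\wedge_Hi_H^\ast Y\simeq G/H_+\wedge Y$, restrictions of objects of $\ccZ$ lie in $\ccZ^H$. Every $H$-spectrum $Z$ is a retract of $i_H^\ast(G_+\wedge_HZ)$. Hence $\ccZ^H$ consists exactly of the retracts of restrictions of objects of $\ccZ$, and $\cC^H$ is obtained from $\cC$ in the same way. This gives closure under smash products, restriction and conjugation. The claims about $\cA_H$ follow.
\end{proof}

For $L=L_E$ the next result is \cite[Prop 3.2]{Hill}. The general case is the usual isotropy separation argument.

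\begin{proposition}\label{prop:Detection}
An $H$-spectrum $Z$ lies in $\ccZ^H$ if and only if $\Phi^JZ\in\cA_J$ for all $J\subset H$.
\end{proposition}
\begin{proof}
If $Z\in\ccZ^H$, then $\EP\wedge i_\ast\Phi^JZ\simeq\EP\wedge i_J^\ast Z$ lies in $\ccZ^J$. For the converse we induct on $|H|$. For a proper subgroup $J$, we have $i_J^\ast Z\in\ccZ^J$ by induction, so $H/J_+\wedge Z\in\ccZ^H$. Therefore $E\cP_+\wedge Z\in\ccZ^H$. By hypothesis $\EP\wedge Z\in\ccZ^H$, and $Z$ is an extension of these two spectra.
\end{proof}

\begin{proposition}\label{prop:Computing}
\leavevmode
\begin{enumerate}
\item If $L=L_E$, then $\cA_H$ is the category of $\Phi^HE$-acyclics.
\item If $\ccZ$ is generated by a set $\cc{X}$, then $\cA_H$ is generated by $\Phi^H\cc{X}$.
\item Any choice of ideals $\cB_H\subset\cC^{\{e\}}$, one for each conjugacy class and each generated by a set, is the collection $(\cA_H)$ of a unique localization.
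\end{enumerate}
\end{proposition}
\begin{proof}
Let $I_H(W)=G_+\wedge_H(\EP\wedge i_\ast W)$. Then $\Phi^JI_H(W)$ is contractible unless $J$ is conjugate to $H$, in which case it is a finite nonempty wedge of copies of $W$. This gives (1).

For (2), let $\cB_H$ be the ideal generated by $\Phi^H\cc{X}$. Proposition~\ref{prop:Detection} gives $\cB_H\subset\cA_H$. The $Z\in\cC$ with $\Phi^JZ\in\cB_J$ for all $J$ form an ideal containing $\cc{X}$, and hence containing $\ccZ$. Taking $Z=I_H(W)$ gives $\cA_H\subset\cB_H$.

For (3), apply (2) to the set of all $I_H(W)$ with $W$ a generator of $\cB_H$. Uniqueness follows from Proposition~\ref{prop:Detection}.
\end{proof}

Recall that a \defemph{transfer system} is a partial order $\to$ on the subgroups of $G$ which refines inclusion, is invariant under conjugation, and is closed under restriction: if $K\to H$ and $J\subset H$, then $K\cap J\to J$. An $\Ninfty$ operad $\cO$ has a transfer system $\cT_\cO$, in which $K\to H$ when $H/K$ is admissible. This records its indexing system, and every transfer system arises in this way \cite{BH, BP, GW, RubinComb, RubinDetect, BBR}.

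\begin{definition}
Let $\cT_L$ be the set of pairs $K\subset H$ such that $\cA_{K\cap J}\subset\cA_J$ for all $J\subset H$.
\end{definition}

This is a transfer system. Only transitivity needs comment: if $K\to M\to H$ and $J\subset H$, then $\cA_{K\cap J}\subset\cA_{M\cap J}\subset\cA_J$.

\section{Operads and their arities}

A finite $H$-set $T$ of cardinality $n$ determines a graph subgroup $\Gamma_T\subset G\times\Sigma_n$, up to conjugacy. Operads in $G$-spaces have a model structure whose weak equivalences and fibrations are detected on the fixed points of graph subgroups \cite[Thm 3.1]{GW}. From now on, \emph{all operads are cofibrant} in this model structure. Cofibrant replacement does not change the homotopy theory of algebras over a $\Sigma$-cofibrant $\Ninfty$ operad, and for the complete one this is the homotopy theory of commutative rings \cite[App.~A]{BH}. Our results therefore apply to these as well.

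\begin{definition}
An $H$-set $T$ is an \defemph{arity} of $\cO$ if $\cO_n^{\Gamma_T}\neq\emptyset$. The orbit $H/K$ \defemph{occurs} in $\cO$ if it is an orbit of some arity.
\end{definition}

Restrictions of arities are arities. So if $H/K$ occurs and $J\subset H$, then $J/(K\cap J)$ occurs. For an $\Ninfty$ operad, the orbits which occur are just the admissible ones.

\begin{definition}
A localization $L$ \defemph{preserves $\cO$-algebras} if, for every $\cO$-algebra $R$ with underlying spectrum in $\cC$, the map $\eta\colon R\to LR$ is represented by a zigzag of $\cO$-algebra maps whose backward arrows are weak equivalences.
\end{definition}

This rephrases \cite[Def 7.3]{GW}. To produce such zigzags we use endomorphism operads, following Berger--Moerdijk \cite{BM} and Casacuberta--Guti\'errez--Moerdijk--Vogt \cite{CGMV}. The one new observation is that only the arities of $\cO$ have to be tested. We write $\Map^H$ for the space of $H$-equivariant maps.

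\begin{lemma}\label{lem:Lifting}
Let $f\colon X\to Y$ be a map of orthogonal $G$-spectra. Suppose that one of the following holds.
\begin{enumerate}
\item $X$ is an $\cO$-algebra, and $\Map^H(N^TY,Y)\to\Map^H(N^TX,Y)$ is an acyclic Serre fibration for every $H$ and every $H$-set $T$ which is an arity of $\cO$.
\item $Y$ is an $\cO$-algebra, and $\Map^H(N^TX,X)\to\Map^H(N^TX,Y)$ is an acyclic Serre fibration for all such $H$ and $T$.
\end{enumerate}
Then the other spectrum has an $\cO$-algebra structure making $f$ a map of algebras.
\end{lemma}
\begin{proof}
Let $\End(X)$ be the $G$-operad with $\End(X)_n=\Map(X^{\wedge n},X)$, so that $\End(X)_n^{\Gamma_T}=\Map^H(N^TX,X)$. Let $\End(f)$ be the $G$-operad with
\[
\End(f)_n=\Map(X^{\wedge n},X)\times_{\Map(X^{\wedge n},Y)}\Map(Y^{\wedge n},Y).
\]
A map $\cO\to\End(f)$ is a pair of algebra structures for which $f$ is a map of algebras.

In case (1), consider the projection
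\[
\cO\times_{\End(X)}\End(f)\to\cO.
\]
If $T$ is an arity, then on $\Gamma_T$-fixed points this is a pullback of the given acyclic fibration. If $T$ is not an arity, then both fixed point spaces are empty. The projection is therefore an acyclic fibration of operads, and it has a section because $\cO$ is cofibrant. In case (2), use $\cO\times_{\End(Y)}\End(f)$ instead.
\end{proof}

\section{Preservation}

For a commutative ring $R$, let $\mu_T\colon N^TR\to i_H^\ast R$ be the multiplication indexed by an $H$-set $T$.

\begin{theorem}\label{thm:Main}
For a localization $L$ and an operad $\cO$, the following are equivalent.
\begin{enumerate}
\item $L$ preserves $\cO$-algebras.
\item For every commutative ring $R\in\cC$ and every arity $T$ of $\cO$, there is a dashed arrow making the following square commute up to homotopy:
\[
\xymatrix{
{N^TR}\ar[r]^-{\mu_T}\ar[d]_{N^T\eta} & {i_H^\ast R}\ar[d]^{\eta}\\
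{N^TLR}\ar@{-->}[r] & {i_H^\ast LR.}
}
\]
\item $N_K^H(\ccZ^K)\subset\ccZ^H$ whenever $H/K$ occurs in $\cO$.
\item $\cA_K\subset\cA_H$ whenever $H/K$ occurs in $\cO$.
\item $K\to H$ lies in $\cT_L$ whenever $H/K$ occurs in $\cO$.
\end{enumerate}
\end{theorem}

For stable localizations and $\Ninfty$ operads, the equivalence of (1) and (3) is essentially the content of \cite[Thm 6.3]{HH} and \cite[Cor 7.10]{GW}. Our proof does not use those results.

\begin{proof}
Conditions (4) and (5) are equivalent because the orbits which occur are closed under restriction.

\emph{(1) implies (2).} A point of $\cO_n^{\Gamma_T}$ gives a map $N^TB\to i_H^\ast B$, natural in the $\cO$-algebra $B$. A commutative ring is an $\cO$-algebra through the map from $\cO$ to the terminal operad, and for it this operation is $\mu_T$. Naturality along a zigzag representing $\eta$ gives the square.

\emph{(2) implies (3).} Let $T=H/K\amalg T'$ be an arity, and let $Z\in\ccZ^K$ be cofibrant. We will exhibit $N_K^HZ$ as a retract of an acyclic. Let $A=S^0\vee Z$ be the trivial square-zero extension, and let $R=N_K^GA$. This is a commutative ring in $\cC$ whose underlying spectrum is cofibrant.

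The $H$-set $G/K$ is the disjoint union of $H/K$ and its complement. Applying the unit and the augmentation of $A$ to the smash factors indexed by the complement gives ring maps
\[
N_K^HA\xrightarrow{u}i_H^\ast R\xrightarrow{r}N_K^HA,\qquad ru=1.
\]
On commutative rings $N_K^H$ is left adjoint to restriction, so $u=\mu_{H/K}\circ N_K^H(j)$ for a ring map $j\colon A\to i_K^\ast R$. Let $\iota\colon Z\to A$ be the inclusion and $e\colon S^0\to R$ the unit, and put
\[
s=N_K^H(j\iota)\wedge N^{T'}(e)\colon N_K^HZ\to N^TR.
\]
Then $\mu_Ts=u\circ N_K^H(\iota)$. This has a left inverse, since both $u$ and $\iota$ do.

On the other hand, $\eta j\iota\colon Z\to i_K^\ast LR$ is null by Lemma~\ref{lem:Ideals}. Since $N_K^H(\ast)=\ast$, the norm of a null map is null, and so $N^T(\eta)\circ s$ is null. By (2), $\eta\mu_Ts$ is null. The split monomorphism $\mu_Ts$ therefore factors through $i_H^\ast CR$. Thus $N_K^HZ$ is a retract of $i_H^\ast CR\in\ccZ^H$.

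\emph{(3) implies (4).} If $W\in\cA_K$, then $Z=\EP\wedge i_\ast W$ lies in $\ccZ^K$. By \eqref{eq:Diagonal} and Proposition~\ref{prop:Detection},
\[
W\simeq\Phi^KZ\simeq\Phi^HN_K^HZ\in\cA_H.
\]

\emph{(4) implies (1).} Let $R\in\cC$ be an $\cO$-algebra. Choose an acyclic fibration of spectra $X\to R$ with $X$ cofibrant. Each $N^TX$ is cofibrant, so Lemma~\ref{lem:Lifting}(2) makes this a map of $\cO$-algebras. Represent the localization of $X$ by a cofibration $\eta\colon X\to Y$ with $Y$ fibrant. It remains to check the hypothesis of Lemma~\ref{lem:Lifting}(1) for $\eta$.

Let the $H$-set $T$ be an arity. Since $N^T\eta$ is a cofibration,
\[
\Map^H(N^TY,Y)\to\Map^H(N^TX,Y)
\]
is a fibration. By Lemma~\ref{lem:Ideals}, it is a weak equivalence provided that the homotopy fiber $F$ of $N^T\eta$ lies in $\ccZ^H$.

Fix $J\subset H$, and write $i_J^\ast T=\coprod_iJ/K_i$. Each $J/K_i$ occurs in $\cO$, so $\cA_{K_i}\subset\cA_J$. By \eqref{eq:Diagonal}, $\Phi^JN^T\eta$ is the smash product of the maps $\Phi^{K_i}\eta$. Factor it by changing one smash factor at a time. The fiber of the $i$th map is the smash product of $\Phi^{K_i}CX\in\cA_{K_i}$ with an object of $\cC^{\{e\}}$, and so it lies in $\cA_J$. The spectrum $\Phi^JF$ is an iterated extension of these fibers, and hence it also lies in $\cA_J$. Proposition~\ref{prop:Detection} now gives $F\in\ccZ^H$.
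\end{proof}

Write $\langle E\rangle\geq\langle E'\rangle$ if every $E$-acyclic is $E'$-acyclic.

\begin{corollary}\label{cor:Bousfield}
For any $G$-spectrum $E$, the localization $L_E$ preserves $\cO$-algebras if and only if $\langle\Phi^KE\rangle\geq\langle\Phi^HE\rangle$ whenever $H/K$ occurs in $\cO$. In particular, it preserves commutative rings if and only if this holds for all $K\subset H$.
\end{corollary}

The next corollary shows that the sufficient condition for finite localizations in \cite[Thm 4.8]{Hill} is also necessary.

\begin{corollary}
Let $\cc{X}$ be a thick ideal of finite $G$-spectra. The finite localization killing $\cc{X}$ preserves $\cO$-algebras if and only if, whenever $H/K$ occurs in $\cO$, every Morava $K$-theory that vanishes on $\Phi^H\cc{X}$ also vanishes on $\Phi^K\cc{X}$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:Computing}, $\cA_H$ is generated by the finite spectra $\Phi^H\cc{X}$. The thick subcategory theorem \cite{HS} identifies the stated condition with $\cA_K\subset\cA_H$.
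\end{proof}

\begin{example}
The arities of the little disks operad $E_V$ of a representation $V$ are the $H$-sets that embed in $V$. Thus $L$ preserves $E_V$-algebras if and only if $\cA_{H_v}\subset\cA_H$ for every $H$ and every $v\in V$, where $H_v$ is the stabilizer. For $G=C_2$ and $\sigma$ the sign representation, a localization which preserves $E_\sigma$-algebras already preserves commutative rings.
\end{example}

\begin{warning}
For a general operad, it is not enough that the acyclics be closed under $N^T$ for all arities $T$. Let $G=C_2$, let $L=\EP\wedge-$, and let $\cO$ be freely generated by one operation of arity $C_2\amalg\ast$. Operations of $\cO$ are trees. In a $C_2$-invariant tree, following the fixed input from the root leads to a fixed leaf. Hence every $C_2$-set $T$ which is an arity has a fixed point, and $N^TZ$ is acyclic whenever $Z$ is. However, $C_2/\{e\}$ occurs in $\cO$, while $\cA_{\{e\}}=\Sp$ and $\cA_{C_2}=0$. So $L$ does not preserve $\cO$-algebras.
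\end{warning}

\section{Rings without norms}

Theorem~\ref{thm:Main} concerns structures on $LR$ compatible with the map from $R$. We now ask when $LR$ has any structure at all. In this section we are in the stable case, and $\cO$ is an $\Ninfty$ operad. The obstruction refines the one in \cite[Prop 6.1]{HH}.

\begin{lemma}\label{lem:Obstruction}
If $B$ is an $\cO$-algebra and $H/K$ is admissible, then $\langle\Phi^KB\rangle\geq\langle\Phi^HB\rangle$.
\end{lemma}
\begin{proof}
The $H$-set $H/K\amalg\ast$ is admissible, so there is an operation
\[
N_K^Hi_K^\ast B\wedge i_H^\ast B\to i_H^\ast B.
\]
Inserting a $G$-fixed point of $\cO_0$ into the inputs indexed by $H/K$ gives a point of $\cO_1^H$, which is joined by a path to the identity. Hence $i_H^\ast B$ is a homotopy retract of $N_K^Hi_K^\ast B\wedge i_H^\ast B$. By \eqref{eq:Diagonal}, $\Phi^HB$ is a retract of $\Phi^KB\wedge\Phi^HB$.
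\end{proof}

For smashing localizations this is the only obstruction, even for a single ring.

\begin{theorem}\label{thm:Smashing}
Let $L$ be smashing, and let $R$ be an $\cO$-algebra. The following are equivalent.
\begin{enumerate}
\item The map $R\to LR$ is represented by a zigzag of $\cO$-algebra maps.
\item The $G$-spectrum $LR$ is weakly equivalent to an $\cO$-algebra.
\item $\langle\Phi^KLR\rangle\geq\langle\Phi^HLR\rangle$ for every admissible $H/K$.
\end{enumerate}
In particular, $L$ preserves $\cO$-algebras if and only if $LS^0$ is weakly equivalent to an $\cO$-algebra.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:Obstruction}. Assume (3), and let $E=LR\simeq LS^0\wedge R$. By Corollary~\ref{cor:Bousfield}, $L_E$ preserves $\cO$-algebras, so it suffices to identify $R\to LR$ with the $E$-localization of $R$. The spectrum $E$ is a homotopy ring, and hence is $E$-local. The fiber $CR\simeq CS^0\wedge R$ is $E$-acyclic, because $CS^0\wedge LS^0\simeq\ast$. This proves (1). For the last claim, take $R=S^0$ and apply Corollary~\ref{cor:Bousfield} to $L=L_{LS^0}$.
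\end{proof}

\begin{example}
The last claim fails for localizations that are not smashing. Let $G=C_2$ and $E=(C_{2+}\wedge i_\ast H\mathbb Z)\vee\EP$. An $E$-acyclic $Z$ has $\Phi^{C_2}Z\simeq\ast$, so it is built from $C_{2+}\wedge i_{\{e\}}^\ast Z$, and $i_{\{e\}}^\ast Z$ is $H\mathbb Z$-acyclic. The non-equivariant sphere is $H\mathbb Z$-local, so $L_ES^0\simeq S^0$ is a commutative ring. But $K(1)$ lies in $\cA_{\{e\}}$ and not in $\cA_{C_2}$, so $L_E$ does not preserve commutative rings.
\end{example}

For chromatic localizations we can replace the sphere by a better test object. Fix a prime $p$, and let $L_n$ denote localization at $E(n)$. Smashing with $i_\ast L_nS^0$ is a localization for which all the $\cA_H$ agree, so $i_\ast L_nS^0$ is equivalent to a commutative ring. This was first shown in \cite{Hill}.

\begin{theorem}\label{thm:Chromatic}
Suppose that each $\Phi^HE$ has the Bousfield class of $\bigvee_{n\in S_H}K(n)$ for some set $S_H\subset\{0,1,2,\dots\}$. The following are equivalent.
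\begin{enumerate}
\item $L_E$ preserves $\cO$-algebras.
\item For every $n$, the $G$-spectrum $L_E(i_\ast L_nS^0)$ is weakly equivalent to an $\cO$-algebra.
\item $S_H\subset S_K$ for every admissible $H/K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:Bousfield} shows that (3) implies (1), and (1) implies (2) by the preceding paragraph. Suppose that $H/K$ is admissible and that $n\in S_H\setminus S_K$. We show that $B=L_E(i_\ast L_nS^0)$ violates Lemma~\ref{lem:Obstruction}.

Let $F$ be a finite spectrum of type $n$, with $F=S^0$ if $n=0$, and put $V=F\wedge L_nS^0$. Then $V$ is nonzero and $K(n)$-local, and it is $K(m)$-acyclic for $m\neq n$. For $n>0$, Hovey and Sadofsky show that the Tate spectrum of an $E(n)$-local spectrum, for the trivial action of any finite group, is $E(n-1)$-local \cite{HoSa}. Smashing with $F$ shows that all such Tate spectra of $V$ vanish. This also holds for $n=0$, when $V$ is rational. Hence for every finite group $Q$ we have an equivalence of genuine $Q$-spectra
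\begin{equation}\label{eq:Tate}
EQ_+\wedge i_\ast V\simeq F(EQ_+,i_\ast V).
\end{equation}

For $J\subset G$, let $N$ be its normalizer, let $q\colon N\to Q=N/J$ be the quotient, and let $\cF[J]$ be the family of subgroups of $N$ not containing $J$. Regarded as a functor to spectra with a $Q$-action, $\Phi^J$ has a right adjoint \cite[II.9]{LMS}. Its value on $V$ with the trivial action is
\[
Y_J=F_N\big(G_+,\tilde{E}\cF[J]\wedge q^\ast F(EQ_+,i_\ast V)\big).
\]
By \eqref{eq:Tate} and the Wirthm\"uller isomorphism,
\[
Y_J\simeq G_+\wedge_N\big(\tilde{E}\cF[J]\wedge q^\ast(EQ_+\wedge i_\ast V)\big).
\]
Thus $\Phi^MY_J\simeq\ast$ unless $M$ is conjugate to $J$, and the counit $\Phi^JY_J\to V$ is an equivalence. The units of these adjunctions therefore give a map
\[
i_\ast V\to\prod_{(J)}Y_J,
\]
with one factor for each conjugacy class, which is an equivalence on all geometric fixed points.

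If $n\notin S_J$, then $Y_J$ is $E$-acyclic by Proposition~\ref{prop:Detection}. If $n\in S_J$, then $Y_J$ is $E$-local. Indeed, for an $E$-acyclic $Z$ the spectrum $\Phi^JZ$ is $K(n)$-acyclic, so
\[
\Map^G(Z,Y_J)\simeq\Map(\Phi^JZ,V)^{hQ}\simeq\ast.
\]
Since $F$ is finite, we conclude that
\[
B\wedge i_\ast F\simeq L_E(i_\ast V)\simeq\prod_{(J),\ n\in S_J}Y_J.
\]
Hence $\Phi^KB\wedge F\simeq\ast$, while $\Phi^HB\wedge F\simeq V$ is not contractible.
\end{proof}

\section{Which indexing systems occur}

By Theorem~\ref{thm:Main}, $L$ preserves the algebras over an $\Ninfty$ operad $\cO$ exactly when $\cT_\cO\subset\cT_L$. We now determine the possible values of $\cT_L$. There is a constraint, because $\cA_K$ depends only on the conjugacy class of $K$ in $G$, while a transfer system remembers how $K$ sits inside $H$.

\begin{definition}
Let $\cT$ be a transfer system. Write $K\preceq H$ if $gKg^{-1}\to H$ in $\cT$ for some $g\in G$. Let $\cT^\natural$ be the set of pairs $K\subset H$ such that $K\cap J\preceq J$ for all $J\subset H$.
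\end{definition}

The relation $\preceq$ is a partial order on conjugacy classes, since $\cT$ is transitive and invariant under conjugation. Closure under restriction gives $\cT\subset\cT^\natural$.

\begin{theorem}\label{thm:Realization}
Every localization with $\cT\subset\cT_L$ has $\cT^\natural\subset\cT_L$. Moreover, the following are equivalent.
\begin{enumerate}
\item $\cT=\cT_L$ for some localization $L$.
\item $\cT=\cT^\natural$.
\item There is an element $x$ of the Burnside ring $\pi_0^GS^0$ such that, for every $\Ninfty$ operad $\cO$, the spectrum $S^0[x^{-1}]$ is weakly equivalent to an $\cO$-algebra if and only if $\cT_\cO\subset\cT$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\cT\subset\cT_L$, then $K\preceq H$ implies $\cA_K\subset\cA_H$, and so $\cT^\natural\subset\cT_L$. This proves the first claim, and it shows that (1) implies (2).

For $x\in\pi_0^GS^0$, let $L_x$ be smashing with $S^0[x^{-1}]$. By Theorems~\ref{thm:Main} and~\ref{thm:Smashing}, $S^0[x^{-1}]$ is equivalent to an $\cO$-algebra if and only if $\cT_\cO\subset\cT_{L_x}$. Since every transfer system comes from an operad, (3) says exactly that $\cT=\cT_{L_x}$ for some $x$. Thus (3) implies (1), and it remains to find an $x$ with $\cT_{L_x}=\cT^\natural$.

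Choose pairwise coprime integers $m_M>1$, one for each conjugacy class of subgroups $M$, all congruent to $1$ modulo $|G|$. For instance, list the classes and let each integer be $1$ plus $|G|$ times the product of its predecessors. Put
\[
d_H=\prod_{(M)\preceq(H)}m_M.
\]
The image of the mark homomorphism contains $1$, and it contains $|G|$ times every integer-valued function on conjugacy classes of subgroups \cite[Ch.~1]{tD}. Hence there is an $x$ for which $\Phi^Hx$ has degree $d_H$ for all $H$. For the localization $L_x$, we have
\[
\cA_H=\{W\mid W[1/d_H]\simeq\ast\}.
\]
If $K\preceq H$, then $d_K$ divides $d_H$, so $\cA_K\subset\cA_H$. Otherwise, a prime $\ell$ dividing $m_K$ divides $d_K$ but not $d_H$, and the Moore spectrum $S^0/\ell$ lies in $\cA_K$ but not in $\cA_H$. Thus $\cA_K\subset\cA_H$ if and only if $K\preceq H$, which gives $\cT_{L_x}=\cT^\natural$.
\end{proof}

\begin{remark}
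One can work at a single prime by using heights in place of the integers $m_M$. Choose distinct heights $n_M$, and let $S_H=\{n_M\mid H\preceq M\}$. Then $S_H\subset S_K$ if and only if $K\preceq H$. Hence
\[
E=\bigvee_{(H)}G_+\wedge_H\Big(\EP\wedge i_\ast\bigvee_{n\in S_H}K(n)\Big)
\]
also has $\cT_{L_E}=\cT^\natural$.
\end{remark}

Balchin, MacBrough and Ormsby call $G$ \defemph{lossless} if any two subgroups of a subgroup $H$ which are conjugate in $G$ are already conjugate under $N_G(H)$ \cite{BMO}. They introduced these groups in order to describe transfer systems by conjugacy data, and they showed that abelian groups, solvable T-groups, and $p$-groups of order at most $p^3$ are lossless. The same class appears here.

\begin{corollary}
Every transfer system on $G$ has the form $\cT_L$ if and only if $G$ is lossless.
\end{corollary}
\begin{proof}
Suppose that $G$ is lossless, and let $K\to H$ lie in $\cT^\natural$. Then $K'\to H$ lies in $\cT$ for some conjugate $K'$ of $K$. An element of $N_G(H)$ carries $K'$ to $K$, so $K\to H$ lies in $\cT$.

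Conversely, suppose that $K,K'\subset H$ are conjugate in $G$ but not under $N_G(H)$. Then both are proper subgroups of $H$. Let $\cT$ consist of the pairs $M\subset J$ such that one of the following holds:
\begin{itemize}
\item $M=J$;
\item $|J|<|H|$;
\item $J=gHg^{-1}$ and $M\subset gKg^{-1}$ for some $g\in G$.
\end{itemize}
This is invariant under conjugation. It is closed under restriction, because the restriction of a non-identity pair to a proper subgroup is of the second kind. It is transitive, because pairs of the last two kinds remain so when $M$ is shrunk.

We have $K'\preceq H$, and $K'\cap J\to J$ for every proper $J\subset H$. So $K'\to H$ lies in $\cT^\natural$. If it lay in $\cT$, then $K'\subset gKg^{-1}$ for some $g\in N_G(H)$, and comparing orders would give equality. Thus $\cT\neq\cT^\natural$.
\end{proof}

\begin{example}
Let $G=\Sigma_4$, and let $H$ be a Sylow $2$-subgroup, which is its own normalizer. Let $K$ be the center of $H$, and let $K'\subset H$ be generated by a non-central double transposition. These are conjugate in $G$ but not in $H$, an example due to Rubin (see \cite{BMO}). The proof above gives an $\Ninfty$ operad without the norm from $K'$ to $H$, such that every localization preserving its algebras must nevertheless preserve that norm.
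\end{example}

\section{Other Localizations}

\subsection{Truncations}
The connective case of Theorem~\ref{thm:Main} applies to generalized slice sections, in the spirit of Wilson \cite{Wilson}. Let $\nu$ be a function from conjugacy classes of subgroups to $\{0,1,2,\dots,\infty\}$. By Proposition~\ref{prop:Computing}, there is a localization $L_\nu$ of connective $G$-spectra for which $\cA_H$ consists of the spectra with homotopy in degrees at least $\nu(H)$.

\begin{corollary}
The localization $L_\nu$ preserves connective $\cO$-algebras if and only if $\nu(K)\geq\nu(H)$ whenever $H/K$ occurs in $\cO$.
\end{corollary}

Constant functions give the Postnikov sections, and the functions $\nu(H)=\lceil n/|H|\rceil$ give the regular slice sections \cite{HY}. These therefore preserve connective algebras over every operad. For commutative rings, compare \cite[\S4]{HHR}.

\subsection{Localizations with no monoidal hypothesis}
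Finally, we justify the assumption that the acyclics form an ideal.

\begin{proposition}\label{prop:Automatic}
Let $\eta\colon 1\to L$ be the reflection onto any reflective subcategory of the $\infty$-category of $G$-spectra, not assumed to be exact or monoidal. Suppose that $L$ preserves algebras over an operad $\cO$ with $\cO_2^G\neq\emptyset$, such as an $\Ninfty$ operad. Then $L$ is a localization in the sense of Definition~\ref{def:Localization}.
\end{proposition}
\begin{proof}
Let $\ccZ$ consist of the $Z$ with $LZ\simeq\ast$, or equivalently with contractible mapping space into every local object. It is closed under colimits and extensions.

Let $Z\in\ccZ$, let $X$ be arbitrary, and take both to be cofibrant. The product of trivial square-zero extensions $R=(S^0\vee Z)\wedge(S^0\vee X)$ is a commutative ring, and
\[
Z\wedge X\to R\wedge R\to R
\]
is the inclusion of a wedge summand. The first implication in the proof of Theorem~\ref{thm:Main} uses nothing about $L$, so $R\wedge R\to R\to LR$ factors through $LR\wedge LR$. Since $Z\to LR$ is null, so is $Z\wedge X\to LR$. Applying $L$ to the projection $R\to Z\wedge X$, we see that $Z\wedge X\to L(Z\wedge X)$ is null. Hence $L(Z\wedge X)\simeq\ast$.

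Thus $\ccZ$ is an ideal, and in particular it is closed under desuspension. The cofiber of $X\to LX$ always lies in $\ccZ$, and therefore so does the fiber.
\end{proof}

For finite groups and $\Ninfty$ operads, Theorem~\ref{thm:Main} thus decides the preservation question for every localization of $G$-spectra. We have not treated the compact Lie groups of \cite[\S8]{HH}. Nor do we know whether, outside the smashing and chromatic cases, a failure of the criterion always produces a localized ring with no $\cO$-algebra structure at all.

\end{document}
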